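\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem \ref{thm:homeo}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\RR}{\mathbb R}
\newcommand{\Bo}{B^{\circ}}
\newcommand{\xhor}{\overline{X}^{hor}}
\newcommand{\delhor}{\partial_{\mathrm{hor}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[Polyhedral Horofunction Compactification in a Simplex]{Polyhedral Horofunction Compactification as a Subset of a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
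We give a short proof of the theorem of Ji and Schilling that an explicit moment map identifies the horofunction compactification of a finite-dimensional polyhedral normed space with its dual unit ball. The proof exhibits both spaces as injective continuous images of one compact subset of a simplex. It covers asymmetric norms, uses only basic facts about polytopes, and yields the list of horofunctions as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Gromov \cite{Gro81}, one compactifies a proper metric space by replacing each point with its normalized distance function and passing to the closure. The case of a finite-dimensional normed space underlies the study of Finsler compactifications of symmetric spaces \cite{HSWW17,KL18}. Karlsson, Metz and Noskov \cite{KMN06} described the horoballs of polyhedral norms. Walsh \cite{Wal07} found the Busemann points of every finite-dimensional norm, and for polyhedral norms these are all the horofunctions. Concerning the global topology, Kapovich and Leeb asked the following.

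\begin{ques}[{\cite[Quest.~6.18]{KL18}}]
Does the horofunction compactification $\xhor$ of a finite-dimensional polyhedral normed space $X$ admit a homeomorphism onto the dual unit ball $\Bo$ that takes the natural strata to the open faces?
\end{ques}

Ji and Schilling \cite{JS16} showed that it does, and they gave a formula for the homeomorphism. The purpose of this paper is to prove their theorem more simply.

To state it, we attach to each face $E$ of $\Bo$, including $\Bo$ itself, and to each $p\in X$ a function on $X$ and a point of $E$:
\begin{equation}\label{eq:main}
\begin{aligned}
h_{E,p}(y)&=\max_{u}\pair{u}{y-p}-\max_{u}\pair{u}{-p},\\
m^E(p)&=\frac{\sum_{u}e^{-\pair{u}{p}}\,u}{\sum_{u}e^{-\pair{u}{p}}}.
\end{aligned}
\end{equation}
Here $u$ runs through the vertices of $E$. For a proper face $E$, let $V(E^\circ)\subset X$ be the linear span of the dual face.

\begin{thmn}
Let $X$ be a finite-dimensional real vector space with a polyhedral, possibly asymmetric norm. The horofunctions of $X$ are the functions $h_{E,p}$ with $E$ a proper face of $\Bo$ and $p\in V(E^\circ)^\perp$. The rules
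\[
m(x)=m^{\Bo}(x)\quad(x\in X),\qquad m(h_{E,p})=m^E(p)
\]
define a homeomorphism $m\colon\xhor\to\Bo$. It takes $X$ onto the interior of $\Bo$, and the horofunctions belonging to $E$ onto the relative interior of $E$.
\end{thmn}

The idea is that both expressions in \eqref{eq:main} are built from the same weights $e^{-\pair{u}{p}}$, once by a maximum and once by a sum. For $E=\Bo$ we normalize these weights to a probability vector $w(p)$, and we let $K$ be the closure of $w(X)$ in the simplex. The maximum and the sum then give continuous maps
\[
\xhor\ \xleftarrow{\quad H\quad}\ K\ \xrightarrow{\quad\mu\quad}\ \Bo .
\]
Each is injective by an argument of a few lines that requires no knowledge of the limit points in $K$ (Lemmas \ref{lem:H} and \ref{lem:inj}). One minimization shows that $\mu$ is onto (Lemma \ref{lem:onto}). By compactness, $m=\mu\circ H^{-1}$ is a homeomorphism.

The earlier proofs first determine the boundary and its topology, and then assemble $m$ from its pieces. The proof in \cite{JS16} starts from Walsh's classification and characterizes convergent sequences by their position relative to the cones over the faces of the unit ball. It treats each $m^E$ with a Hessian computation, the inverse function theorem and a limit lemma proved by descent in dimension, and finally checks continuity across the strata. Ciobotaru, Kramer and Schwer \cite[\S6]{CKS23} determine the horofunctions by ultrapowers and construct neighborhood bases; they too then study the moment maps face by face. The proof below needs no prior classification of horofunctions, no description of convergent sequences or neighborhoods, no second derivatives and no gluing.

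Several of its ingredients are known. The set $K$ is the closure of an exponential family, or equivalently the nonnegative part of a possibly irrational projective toric variety. For rational norms, Ji and Schilling \cite{JS17} identified $\xhor$ with the nonnegative part of a toric variety, using their description of convergent sequences. This is the closest precedent for Theorem \ref{thm:char}. The inversion of $H$ amounts to evaluating a Legendre--Fenchel transform, the tool of \cite{Wal07}, at the vertices of $\Bo$; for $\ell_\infty$, a formula like that for $H$ appears in \cite{Gut19}.

That $\mu\colon K\to\Bo$ is a homeomorphism is known as Birch's theorem \cite{Bir63}; see also \cite{Bar78}, \cite[\S4.2]{Ful93} and \cite[Prop.~2.3]{PS18}. We prove it in full. Lemma \ref{lem:onto} is the usual existence argument for maximum likelihood estimates, and the limit \eqref{eq:limit} is standard as well \cite{RKA09}. Lemma \ref{lem:inj} adapts the sign argument for positive vectors, found for instance in \cite{MFR16}. What we add is the use of $H$ as an embedding of the whole simplex, together with the observation that the sign argument, applied to nearby points, treats all of $K$ at once.

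\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the conventions. In Section \ref{sec:horo} we identify $\xhor$ with $K$ and work out an example. In Section \ref{sec:proof} we identify $K$ with $\Bo$ and conclude. The remarks and the example are not used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We keep the sign conventions of \cite{JS16}. Let $X$ be a finite-dimensional real vector space and $\pair{\cdot}{\cdot}$ the pairing of $X^*$ with $X$. Let $B\subset X$ be a convex polytope with $0\in\inte B$, not necessarily symmetric, and put $\norm{x}=\inf\{\alpha>0\mid x\in\alpha B\}$. The \emph{dual unit ball}
\[
\Bo=\{q\in X^*\mid \pair{q}{x}\ge-1\text{ for all }x\in B\}
\]
is again a polytope with $0$ in its interior. If $u_1,\dots,u_r$ are its distinct vertices, then
\begin{equation}\label{eq:norm}
\norm{x}=\max_{1\le i\le r}\pair{u_i}{-x}.
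\end{equation}

\subsection{Some convex analysis}
A \emph{face} of $\Bo$ is the set $E$ on which a linear function $\pair{\cdot}{f}$, with $f\in X$, attains its minimum over $\Bo$. We say that $f$ \emph{exposes} $E$. The vertices are the one-point faces, and $f=0$ exposes $\Bo$ itself. Faces other than $\Bo$ are \emph{proper}. We write $I(E)=\{i\mid u_i\in E\}$ and denote the relative interior of $E$ by $\ri E$. We use two textbook facts \cite[\S\S6, 18, 19]{Roc70}.
\begin{itemize}
\item[(F1)] The sets $\ri E$, for $E$ a face, partition $\Bo$.
\item[(F2)] The set $\ri E$ consists of the convex combinations $\sum_{i\in I(E)}\lambda_iu_i$ in which every $\lambda_i$ is positive.
\end{itemize}
The \emph{dual face} of a proper face $E$ is
\[
E^\circ=\{x\in B\mid\pair{q}{x}=-1\text{ for all }q\in E\}.
\]
Its linear span is $V(E^\circ)$, and $V(E^\circ)^\perp$ is the orthogonal complement for a fixed inner product on $X$.

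\subsection{The maps $h_{E,p}$ and their weights}\label{sec:weights}
Let
\[
\Delta=\Big\{a\in\RR^r\ \Big|\ a_i\ge0,\ \sum_i a_i=1\Big\}.
\]
For a face $E$ and $p\in X$, define $w^E(p)\in\Delta$ by
\[
w^E_i(p)=\frac{e^{-\pair{u_i}{p}}}{\sum_{k\in I(E)}e^{-\pair{u_k}{p}}}\quad\text{for }i\in I(E),
\qquad w^E_i(p)=0\quad\text{otherwise}.
\]
We abbreviate $w=w^{\Bo}$ and introduce the compact set
\[
K=\cl w(X)\subset\Delta .
\]
Define $h_{E,p}$ and $m^E(p)$ by \eqref{eq:main}. If $E$ is proper, every vector of $V(E^\circ)$ is constant as a function on $E$, so adding it to $p$ changes none of $h_{E,p}$, $m^E(p)$ and $w^E(p)$. We therefore obtain the same objects whether $p$ ranges over $X$ or over $V(E^\circ)^\perp$.

\section{The horofunction compactification}\label{sec:horo}

\subsection{Introduction to horofunctions}
Let $C(X)$ be the space of continuous real functions on $X$ with the topology of uniform convergence on compact sets. It is Hausdorff. We use the distance $d(y,z)=\norm{z-y}$ and the basepoint $0$, and we represent a function modulo constants by the representative vanishing at $0$.

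\begin{defi}
For $z\in X$ let $\psi_z(y)=\norm{z-y}-\norm{z}$. The \emph{horofunction compactification} $\xhor$ is the closure of $\psi(X)=\{\psi_z\mid z\in X\}$ in $C(X)$. The elements of $\delhor X=\xhor\setminus\psi(X)$ are the \emph{horofunctions}.
\end{defi}

The point $z$ is the unique minimizer of $\psi_z$, and we identify $z$ with $\psi_z$. By \eqref{eq:norm} we have $\psi_z=h_{\Bo,z}$.

\subsection{The characterization by weights}
Define $H\colon\Delta\to C(X)$ by
\[
H(a)(y)=\log\max_i\big(a_ie^{\pair{u_i}{y}}\big)-\log\max_i a_i .
\]
When we substitute $a=w^E(p)$, the denominator of the weights cancels, and we get
\begin{equation}\label{eq:Hw}
H(w^E(p))=h_{E,p},\qquad\text{in particular}\qquad H(w(z))=\psi_z .
\end{equation}

\begin{lem}\label{lem:H}
The map $H\colon\Delta\to C(X)$ is continuous and injective.
\end{lem}

\begin{proof}
Both maxima are positive and continuous in $(a,y)$. So $H(a)(y)$ is uniformly continuous on $\Delta\times Y$ for every compact $Y\subset X$, and $H$ is continuous.

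Suppose $H(a)=H(b)$. Then there is a constant $c>0$ with
\[
\max_i a_ie^{\pair{u_i}{y}}=c\,\max_i b_ie^{\pair{u_i}{y}}\qquad\text{for all }y\in X.
\]
Fix $j$ and let $f$ expose the vertex $u_j$, so that $\pair{u_i-u_j}{f}>0$ for $i\ne j$. Taking $y=-tf$ and multiplying by $e^{t\pair{u_j}{f}}$ gives
\[
\max_i a_ie^{-t\pair{u_i-u_j}{f}}=c\,\max_i b_ie^{-t\pair{u_i-u_j}{f}} .
\]
As $t\to\infty$ this becomes $a_j=cb_j$. Summing over $j$ shows $c=1$, so $a=b$.
\end{proof}

\begin{thm}\label{thm:char}
The map $H$ restricts to a homeomorphism $K\to\xhor$. Moreover, $w^E(p)\in K$ for every face $E$ and every $p\in X$.
\end{thm}

\begin{proof}
Since $\Delta$ is compact, Lemma \ref{lem:H} shows that $H$ is a homeomorphism onto a closed subset of $C(X)$. With \eqref{eq:Hw} it follows that
\[
H(K)=\cl H(w(X))=\cl\psi(X)=\xhor .
\]
Now let $f$ expose $E$, with minimum value $c$. The vector $w(p+tf)$ is the normalization of the vector with entries $e^{-\pair{u_i}{p}}\,e^{-t(\pair{u_i}{f}-c)}$. The second factor equals $1$ for $i\in I(E)$, and otherwise tends to $0$ as $t\to\infty$. Hence
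\begin{equation}\label{eq:limit}
w^E(p)=\lim_{t\to\infty}w(p+tf),
\end{equation}
and this limit lies in $K$.
\end{proof}

\begin{rem}
A convergence criterion follows at once. Fix $j\in I(E)$. The ratios $a_i/a_j$ are coordinates on the open subset $\{a_j>0\}$ of $\Delta$. So $\psi_{z_n}\to h_{E,p}$ if and only if $\pair{u_i-u_j}{z_n}$ tends to $\pair{u_i-u_j}{p}$ for $i\in I(E)$ and to $+\infty$ for $i\notin I(E)$.
\end{rem}

\subsection{An example}

\begin{ex}
For the $L^1$-norm on $\RR^2$, the vertices of $\Bo$ are the points $(\varepsilon,\delta)\in\{\pm1\}^2$. The corresponding entries of $w(x)$ are
\[
\tfrac14(1+\varepsilon s)(1+\delta t),\qquad\text{where }(s,t)=(-\tanh x_1,-\tanh x_2).
\]
Thus $K$ is the saddle surface in the tetrahedron $\Delta$ obtained by allowing all $(s,t)\in[-1,1]^2$. The weighted average of the four vertices is $(s,t)$, so averaging flattens the saddle onto the square $\Bo$. For instance, the sequence $(n,c)$ converges to the horofunction $-y_1+|c-y_2|-|c|$, which corresponds to the point $(-1,-\tanh c)$ on an edge of the square.
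\end{ex}

\section{Proof of Theorem \ref{thm:homeo}}\label{sec:proof}

\subsection{The map $\mu$}
Consider the continuous map
\[
\mu\colon\Delta\longrightarrow\Bo,\qquad a\longmapsto\sum_{i=1}^r a_iu_i .
\]
By definition, $\mu(w^E(p))=m^E(p)$.

\begin{lem}\label{lem:inj}
The map $\mu$ is injective on $K$.
\end{lem}

\begin{proof}
Let $a\ne b$ be points of $K$. Choose $x,y\in X$ with $w(x)$ so close to $a$, and $w(y)$ so close to $b$, that $w_i(x)-w_i(y)$ has the same strict sign as $a_i-b_i$ whenever $a_i\ne b_i$. The entries of $w(x)$ and $w(y)$ are positive, and
\[
\log w_i(x)-\log w_i(y)=\pair{u_i}{y-x}+c
\]
with $c$ independent of $i$. Since $\log$ is strictly increasing and $\sum_i(a_i-b_i)=0$,
\[
0<\sum_i(a_i-b_i)\big(\log w_i(x)-\log w_i(y)\big)=\pair{\mu(a)-\mu(b)}{y-x}.
\]
Therefore $\mu(a)\ne\mu(b)$.
\end{proof}

\begin{lem}\label{lem:onto}
For every face $E$ of $\Bo$ we have $m^E(X)=\ri E$.
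\end{lem}

\begin{proof}
All indices in this proof run through $I(E)$. By (F2), $m^E(X)\subset\ri E$. Conversely, let $q\in\ri E$ and write $q=\sum_i\lambda_iu_i$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$. We claim that
\[
\varphi(p)=\sum_ie^{\pair{q-u_i}{p}}
\]
attains a minimum on $X$. As $p$ varies, the vectors of exponents $t=(\pair{q-u_i}{p})_i$ form a linear subspace $L$ of $\RR^{I(E)}$, on which $\sum_i\lambda_it_i=0$. The set $\{t\in L\mid\sum_ie^{t_i}\le r\}$ is closed and contains $0$. It is also bounded, because its points satisfy
\[
t_i\le\log r\qquad\text{and}\qquad\lambda_it_i=-\sum_{k\ne i}\lambda_kt_k\ge-\log r .
\]
So $\sum_ie^{t_i}$ attains a minimum on $L$, which proves the claim. At a minimizer $p$ of $\varphi$ the differential vanishes:
\[
0=e^{\pair{q}{p}}\sum_ie^{-\pair{u_i}{p}}(q-u_i).
\]
This says that $q=m^E(p)$.
\end{proof}

\subsection{The homeomorphism}

\begin{thm}\label{thm:homeo}
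Let $X$ be a finite-dimensional real vector space with a polyhedral, possibly asymmetric norm. The horofunctions of $X$ are the functions $h_{E,p}$ with $E$ a proper face of $\Bo$ and $p\in V(E^\circ)^\perp$. The rules
\[
m(x)=m^{\Bo}(x)\quad(x\in X),\qquad m(h_{E,p})=m^E(p)
\]
define a homeomorphism $m\colon\xhor\to\Bo$. It takes $X$ onto the interior of $\Bo$, and the horofunctions belonging to $E$ onto the relative interior of $E$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:char} and Lemma \ref{lem:inj}, the space $\xhor$ is compact and the map
\[
m=\mu\circ(H|_K)^{-1}\colon\xhor\longrightarrow\Bo
\]
is continuous and injective. For every face $E$ and every $p\in X$ we have $w^E(p)\in K$. So \eqref{eq:Hw} shows that $h_{E,p}\in\xhor$ and
\[
m(h_{E,p})=\mu(w^E(p))=m^E(p).
\]
As $\psi_x=h_{\Bo,x}$, the map $m$ obeys both rules in the statement.

By Lemma \ref{lem:onto}, $m$ takes the set $S_E=\{h_{E,p}\mid p\in X\}$ onto $\ri E$. By (F1), $m$ is therefore surjective, and by compactness it is a homeomorphism.

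Since $m$ is bijective and the sets $\ri E$ partition $\Bo$, the sets $S_E$ partition $\xhor$. Now $S_{\Bo}=\psi(X)$, so $\delhor X$ is the union of the $S_E$ with $E$ proper. For these faces we may restrict $p$ to $V(E^\circ)^\perp$ by Section \ref{sec:weights}.
\end{proof}

\begin{rem}
The same description shows that $\psi$ is a topological embedding of $X$, and that $p\mapsto h_{E,p}$ is a topological embedding of $V(E^\circ)^\perp$ for each proper face $E$. In particular, each horofunction has exactly one label $(E,p)$ with $p\in V(E^\circ)^\perp$.

Indeed, these maps are continuous by \eqref{eq:Hw}, and the numbers
\[
\pair{u_i-u_j}{p}=\log\big(w^E_j(p)/w^E_i(p)\big),\qquad i,j\in I(E),
\]
depend continuously on $h_{E,p}$ by Theorem \ref{thm:char}. They are linear in $p$, so it suffices to see that they determine $p$. Suppose that they all vanish, that is, $\pair{\cdot}{p}$ is constant on $E$. If $E=\Bo$, then $p=0$. If $E$ is proper and $f$ exposes $E$, then so does $p+tf$ for large $t$. By \eqref{eq:norm}, every vector exposing $E$ is a positive multiple of a point of $E^\circ$. Hence $p=(p+tf)-tf\in V(E^\circ)$, and $p\in V(E^\circ)^\perp$ forces $p=0$.
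\end{rem}

\begin{thebibliography}{HSWW17}

\bibitem[Bar78]{Bar78}
O.~Barndorff-Nielsen.
\newblock {\em Information and exponential families in statistical theory}.
\newblock Wiley, 1978.

\bibitem[Bir63]{Bir63}
M.~W. Birch.
\newblock Maximum likelihood in three-way contingency tables.
\newblock {\em J. Roy. Statist. Soc. Ser. B}, 25:220--233, 1963.

\bibitem[CKS23]{CKS23}
C.~Ciobotaru, L.~Kramer, and P.~Schwer.
\newblock Polyhedral compactifications, I, 2023.
\newblock arXiv:2002.12422.

\bibitem[Ful93]{Ful93}
W.~Fulton.
\newblock {\em Introduction to toric varieties}, volume 131 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1993.

\bibitem[Gro81]{Gro81}
M.~Gromov.
\newblock Hyperbolic manifolds, groups and actions.
\newblock In {\em Riemann surfaces and related topics}, volume 97 of {\em Annals of Mathematics Studies}, pages 183--213. Princeton University Press, 1981.

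\bibitem[Gut19]{Gut19}
A.~W. Guti\'errez.
\newblock The horofunction boundary of finite-dimensional $\ell_p$ spaces.
\newblock {\em Colloq. Math.}, 155(1):51--65, 2019.

\bibitem[HSWW17]{HSWW17}
T.~Haettel, A.-S. Schilling, C.~Walsh, and A.~Wienhard.
\newblock Horofunction compactifications of symmetric spaces, 2017.
\newblock arXiv:1705.05026.

\bibitem[JS16]{JS16}
L.~Ji and A.-S. Schilling.
\newblock Polyhedral horofunction compactification as a polyhedral ball, 2016.
\newblock arXiv:1607.00564.

\bibitem[JS17]{JS17}
L.~Ji and A.-S. Schilling.
\newblock Toric varieties vs.\ horofunction compactifications of polyhedral norms.
\newblock {\em Enseign. Math.}, 63(3-4):375--401, 2017.

\bibitem[KL18]{KL18}
M.~Kapovich and B.~Leeb.
\newblock Finsler bordifications of symmetric and certain locally symmetric spaces.
\newblock {\em Geom. Topol.}, 22(5):2533--2646, 2018.

\bibitem[KMN06]{KMN06}
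A.~Karlsson, V.~Metz, and G.~A. Noskov.
\newblock Horoballs in simplices and Minkowski spaces.
\newblock {\em Int. J. Math. Math. Sci.}, Art.\ ID 23656, 2006.

\bibitem[MFR+16]{MFR16}
S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu, and A.~Dickenstein.
\newblock Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry.
\newblock {\em Found. Comput. Math.}, 16:69--97, 2016. arXiv:1311.5493.

\bibitem[PS18]{PS18}
A.~F. Pir and F.~Sottile.
\newblock Irrational toric varieties and secondary polytopes, 2018.
\newblock arXiv:1807.05919.

\bibitem[RKA09]{RKA09}
J.~Rauh, T.~Kahle, and N.~Ay.
\newblock Support sets in exponential families and oriented matroid theory, 2009.
\newblock arXiv:0906.5462.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar.
\newblock {\em Convex analysis}.
\newblock Princeton University Press, 1970.

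\bibitem[Wal07]{Wal07}
C.~Walsh.
\newblock The horofunction boundary of finite-dimensional normed spaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 142(3):497--507, 2007.

\end{thebibliography}

\end{document}
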